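\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Vf}{\operatorname{Vf}}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Delaunay Triangulations of Every Order Optimize Roughness]{Delaunay Triangulations of Every Order Optimize Roughness and Other Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B45, 52C20, 65D05}
\keywords{Higher order Delaunay triangulations, hypertriangulations, roughness, Voronoi functional, optimality}

\begin{abstract}
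Edelsbrunner, Garber, and Saghafian asked whether the optimality properties of the planar Delaunay triangulation that do not concern angles generalize to higher order.
This paper shows that they do if the first $k$ orders are compared, with suitable weights, to the first $k$ levels of an arbitrary complete tower of hypertriangulations.
For every $k$, the Delaunay triangulations
(1)~minimize the roughness of every data set, with linearly decreasing weights;
(2)~maximize the Voronoi functional, with equal weights;
(3)~minimize the largest circumcircle and the largest enclosing circle.
The proofs of (1) and (2) rest on flip-free formulas that write the order-$1$ deficit as a sum of non-negative local terms.
For points in convex position, the Four Color Theorem implies that every optimality property that follows from edge-flips extends to order $2$, with equal weights.
\end{abstract}

\maketitle

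\section{Introduction}
\label{sec:1}

The Delaunay triangulation of a generic set in $\R^2$ is optimal in many ways.
Among the triangulations that use all points, it maximizes the sorted angle vector \cite{Sib78} and the Voronoi functional \cite{EGMN17}.
It minimizes the largest circumcircle, the largest enclosing circle, and the error of interpolating a paraboloid \cite{DASi89,Raj94}, as well as the harmonic index and the sum of the circumradii \cite{Mus97}.
In 1990, Rippa \cite{Rip90} proved that it also minimizes the \emph{roughness}, or Dirichlet energy, of the piecewise linear interpolant, no matter which values are prescribed at the points.
Most of these results are proved by following Lawson's edge-flips \cite{Law77} from an arbitrary triangulation to the Delaunay triangulation.

\smallskip
The \emph{order-$k$ Delaunay triangulation} is dual to the order-$k$ Voronoi tessellation \cite{Aur90}, and its natural competitors are the \emph{level-$k$ hypertriangulations} \cite{OlSa21,EGGHS23}.
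Edelsbrunner, Garber, and Saghafian \cite{EGS25} extended the angle vector optimality to order $2$.
Their first open problem is to generalize the other properties to higher levels, and they name the circumcircle, the enclosing circle, roughness, and the functionals of Musin.
Their paper also exhibits two obstacles.
Flips of level-$2$ hypertriangulations can get stuck in a local optimum.
Moreover, a single level cannot be expected to be optimal beyond order $2$, since the order-$3$ Delaunay triangulation of a convex quadrangle consists of copies of its two non-Delaunay triangles.

\smallskip
We deal with the second obstacle by comparing the first $k$ levels together.
A \emph{tower}, $\T$, is a sequence of hypertriangulations of levels $1, 2, \ldots, k$ in which each level ages to the next.
For a function $\varphi$ on triangles, let $\varphi_\ell (\T)$ be its sum over the triangles that are born at level $\ell$.
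In the setting of \cite{EGS25}, $\varphi_1 + \varphi_2$ is the sum over the triangles of the level-$2$ hypertriangulation.
We prove that among all complete towers of any height $k$, the tower of Delaunay triangulations
\begin{itemize}
  \item[I:] minimizes $\sum_\ell (k-\ell+1) \varphi_\ell$ if $\varphi$ is the roughness of any data set, and therefore minimizes every eigenvalue of the corresponding Laplacian;
  \item[II:] maximizes $\sum_\ell \varphi_\ell$ if $\varphi$ is the Voronoi functional, or if $\varphi$ counts the triangles with at least two vertices in a given disk;
  \item[III:] minimizes $\sum_\ell \binom{k-\ell+2}{2} \varphi_\ell$ if $\varphi$ is the interpolation error for the paraboloid, and minimizes the largest circumcircle and the largest enclosing circle;
  \item[IV:] minimizes $\varphi_1 + \varphi_2$ for \emph{every} functional minimized at order $1$, provided the points are in convex position.
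\end{itemize}
The proof of IV consists of ordinary edge-flips in four sheets.
For points in convex position, it thus also answers the question in \cite[Section~6]{EGS25} about a flip-like proof of the angle vector optimality.

\smallskip
To deal with the first obstacle, we observe that a tower contains a triangulation of every set obtained by deleting fewer than $k$ points.
The sampling identity of Clarkson and Shor \cite{ClSh89} expresses the levels in terms of these triangulations, but with alternating signs, so order-$1$ optimality cannot simply be summed.
What does survive is a proof of order-$1$ optimality in which the deficit is a sum of non-negative terms, each defined by a few points.
The fewer points, the better the weights.
The main work is to find such proofs, with five points for Rippa's theorem and four for the Voronoi functional.
We stress one limitation: the weights in II are best possible, but we do not know whether those in I and III can be replaced by equal weights.

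\smallskip
Here is an outline of the paper.
Section~\ref{sec:2} introduces towers and derives the statements about circles in III.
Section~\ref{sec:3} explains the transfer from order $1$ to order $k$ and completes III.
Sections~\ref{sec:4}, \ref{sec:5}, and \ref{sec:6} prove I, II, and IV, in Theorems~\ref{thm:roughness}, \ref{thm:voronoi}, and \ref{thm:convex}.
Section~\ref{sec:7} discusses the weights and open questions.

\section{Background}
\label{sec:2}

Throughout, $A \subseteq \R^2$ is a \emph{generic} set of $n$ points: it has no three points on a line and no four on a circle.
A triangulation of a set is \emph{complete} if all points of the set are vertices.
We identify a triangle with its set of vertices whenever this is convenient.

\subsection{Hypertriangulations and Towers}
\label{sec:2.1}

We recall the terminology of \cite{EGGHS23,EGS25}.
Write $[I]$ for the average of the points in $I \subseteq A$, call $I$ its \emph{label}, and let $A^{(\ell)}$ be the set of averages of $\ell$ points.
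A \emph{level-$\ell$ hypertriangulation} is an edge-to-edge triangulation of $\conv A^{(\ell)}$ with labeled vertices in $A^{(\ell)}$, such that the labels at the two ends of each edge have $\ell-1$ points in common.
Each triangle is either \emph{white}, with vertices $[Xa], [Xb], [Xc]$, or \emph{black}, with vertices $[Xab], [Xac], [Xbc]$.
\emph{Aging} maps the former, at level $\# X + 1$, to the latter, at level $\# X + 2$.

\begin{definition}[Towers]
  \label{def:towers}
  Let $1 \leq k \leq n-2$.
  A \emph{tower} of height $k$ is a sequence $\T = (P_1, P_2, \ldots, P_k)$, in which $P_\ell$ is a level-$\ell$ hypertriangulation of $A$, and the black triangles of $P_{\ell+1}$ are the aged white triangles of $P_\ell$.
  If $[Xa], [Xb], [Xc]$ is a white triangle of $P_\ell$, we call $(X, abc)$ a \emph{tile} of $\T$ at level $\ell$.
  The tower is \emph{complete} if, for every tile $(X,t)$, all points of $A$ in the interior of $t$ belong to $X$.
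\end{definition}

The Delaunay triangulations of orders $1$ to $k$ form a complete tower, $\D$.
Its tiles are the pairs $(X,t)$ in which $X$ is the set of points inside the circumcircle of $t$, and $\# X < k$.
By \cite[Section~2.2]{EGS25}, a level-$2$ hypertriangulation $P_2$ ages from a unique triangulation $P_1$, and if $P_1$ is complete, then the triangle of each tile $(\{x\}, t)$ lies in the star of $x$ in $P_1$.
Complete towers of height $2$ are therefore the same as the complete level-$2$ hypertriangulations of \cite{EGS25}.
Towers of greater height are generated by the link triangulation procedure of Liu and Snoeyink \cite{LiSn07} for bivariate splines.
Schmitt \cite{Sch21} showed that this procedure can always be continued, but we will not need his result.

\smallskip
For a real-valued function $\varphi$ on triangles, we write $\varphi(Q)$ for its sum over a triangulation $Q$, and
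\[
  \varphi_\ell (\T) = \sum\nolimits_{(X,t) \text{ at level } \ell} \varphi(t) .
\]
The triangles of $P_\ell$ are copies of the triangles in the tiles at levels $\ell$ and $\ell-1$, scaled by $1/\ell$ and $-1/\ell$, respectively.
After rescaling, $\varphi_1 + \ldots + \varphi_k$ is thus the sum over the triangles of $P_k, P_{k-2}, P_{k-4}, \ldots$.

\subsection{Deleting Points}
\label{sec:2.2}

For $Y \subseteq A$, let $\T(Y)$ be the collection of triangles $t$ in tiles $(X,t)$ with $X \subseteq Y$ and $t \cap Y = \emptyset$.
If fewer than three points remain, then $\T(Y)$ is empty.
The following lemma is a finite-height version of deleting zones from a zonotopal tiling.

\begin{lemma}[Deletion]
  \label{lem:deletion}
  Let $\T$ be a complete tower of height $k$.
  Let $Y \subseteq A$ contain no vertex label of $P_k$, and assume $\#(A \setminus Y) \geq 3$.
  Then $\T(Y)$ is a complete triangulation of $A \setminus Y$, and each of its triangles comes from only one tile with $X \subseteq Y$.
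  This applies in particular whenever $\# Y < k$.
\end{lemma}
\begin{proof}
  Fix $a \neq b$ in $A \setminus Y$.
  Set $\sigma(c) = +1$ or $-1$ according to whether $c$ lies to the left or the right of the directed line from $a$ to $b$.
  Let $Z \subseteq Y$ with $\# Z = \ell-1 < k$.
  A triangle of $P_\ell$ with vertices labeled $Za$ and $Zb$ is either white and comes from a tile $(Z, abc)$, or it is black and comes from a tile $(Z \setminus \{c\}, abc)$ with $c \in Z$.
  The former lies on side $\sigma(c)$ of the segment from $[Za]$ to $[Zb]$, and the latter on side $-\sigma(c)$.

  Every edge of $P_\ell$ has one triangle on each side, unless it is an edge of $\conv A^{(\ell)}$.
  Our segment is such a boundary edge iff $Z$ is the set of all points on one side of the line $ab$.
  Hence,
  \begin{equation}
    \sum\nolimits_{(Z,\, abc)} \sigma(c) \; - \sum\nolimits_{(Z \setminus \{c\},\, abc),\; c \in Z} \sigma(c) = \beta(Z) ,
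    \label{eqn:edge}
  \end{equation}
  in which both sums are over tiles.
  Here $\beta(Z) = +1$ if $Z$ is the set of points to the right of $ab$, $\beta(Z) = -1$ if it is the set of points to the left, and $\beta(Z) = 0$ otherwise.

  Add \eqref{eqn:edge} over all $Z \subseteq Y$ with $\# Z < k$.
  The first sum collects the tiles $(X, abc)$ with $X \subseteq Y$.
  The second collects those among them with $c \in Y$, because such a tile cannot have level $k$, else $Xc$ would be a vertex label of $P_k$ contained in $Y$.
  What remains is the number of triangles in $\T(Y)$ to the left of their edge $ab$ minus the number to the right.

  Next, if all points on one side of $ab$ belong to $Y$, then there are fewer than $k$ of them.
  Otherwise, $k$ of them farthest from the line would label a vertex of $\conv A^{(k)}$, and thus of $P_k$.
  So the right-hand sides add up to $+1$ or $-1$ if $ab$ is a counterclockwise or clockwise edge of $\conv (A \setminus Y)$, and to $0$ otherwise.

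  The boundary of the sum of the counterclockwise oriented triangles in $\T(Y)$, counted with multiplicity, is therefore the boundary of $\conv (A \setminus Y)$.
  It follows that they cover almost every point of this polygon exactly once.
  By completeness and genericity, no point of $A \setminus Y$ lies in the interior of one of these triangles or of one of their edges.
  Hence, they form a complete triangulation.
\end{proof}

All triangles in $\D(Y)$ have circumcircles that are empty of points in $A \setminus Y$.
Under the assumptions of the lemma, $\D(Y)$ is therefore the Delaunay triangulation, $\Del(A \setminus Y)$.
This already settles the criteria that depend only on the worst triangle.

\begin{corollary}[MinMax Optimality]
  \label{cor:minmax}
  Let $\T$ be a complete tower of height $k$.
  The largest circumradius of a tile of $\D$ is at most the largest circumradius of a tile of $\T$.
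  The same holds for the radius of the smallest enclosing circle.
\end{corollary}
\begin{proof}
  Let $(X,u)$ be a tile of $\D$, so $u \in \Del(A \setminus X)$.
  The Delaunay triangulation minimizes the maximum of either radius over all complete triangulations \cite{DASi89,Mus97,Raj94}.
  By Lemma~\ref{lem:deletion}, $\T(X)$ thus contains a triangle whose radius is at least that of $u$.
\end{proof}

\section{From Order 1 to Order $k$}
\label{sec:3}

In this section, we fix a complete tower, $\T$, of height $k$ and a function $\varphi$.
We write $\delta_\ell = \varphi_\ell(\T) - \varphi_\ell(\D)$ for the deficit at level $\ell$, and $\varepsilon(Y) = \varphi(\T(Y)) - \varphi(\D(Y))$ for the order-$1$ deficit of $A \setminus Y$.

\subsection{Local Certificates}
\label{sec:3.1}

The existence of a triangle in $\T(Y)$ is decided by three points that must be present and a set of points that must be absent.
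We ask for a proof of $\varepsilon(Y) \geq 0$ whose terms behave the same way.

\begin{definition}[Certificates]
  \label{def:certificate}
  A \emph{certificate of size $s \geq 4$} for $\varphi$ is a finite list of triplets $(U, K, \omega)$, with disjoint $U, K \subseteq A$, $\# U \leq s$, and $\omega \geq 0$, such that
  \[
    \varepsilon(Y) = \sum\nolimits_{(U,K,\omega) \,:\; K \subseteq Y \subseteq A \setminus U} \omega
  \]
  for every $Y \subseteq A$ with $\# Y < k$.
\end{definition}

\begin{lemma}[Transfer]
  \label{lem:transfer}
  If $\varphi$ has a certificate of size $s$, then
  \[
    \sum_{\ell=1}^k \binom{k-\ell+s-4}{s-4} \, \delta_\ell \; \geq \; 0 .
  \]
  The inequality is strict if some triplet has $\omega > 0$, $\# K < k$, and $\# U < s$.
\end{lemma}
\begin{proof}
  For disjoint $U$ and $K$, and an indeterminate $q$, we have
  \[
    \sum\nolimits_{K \subseteq Y \subseteq A \setminus U} q^{\# Y} (1-q)^{n - \# Y} = q^{\# K} (1-q)^{\# U} ,
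  \]
  and the sets with $\# Y \geq k$ contribute only multiples of $q^k$.
  Evaluate $\sum_{\# Y < k} q^{\# Y} (1-q)^{n - \# Y} \varepsilon(Y)$ twice: first tile by tile, with $U = t$ and $K = X$, and second by the certificate.
  This gives
  \begin{equation}
    (1-q)^3 \sum\nolimits_{\ell=1}^k \delta_\ell \, q^{\ell-1} \; \equiv \sum\nolimits_{(U,K,\omega)} \omega \, q^{\# K} (1-q)^{\# U} \pmod{q^k} .
    \label{eqn:sampling}
  \end{equation}
  Divide by $(1-q)^s$ in the ring of formal power series.
  The coefficient of $q^{k-1}$ on the left is the sum in the claim.
  On the right, every series $(1-q)^{\# U - s}$ has non-negative coefficients, and all of them are positive if $\# U < s$.
\end{proof}

For $s = 4, 5, 6$, the weights are $1$, $k-\ell+1$, and $\binom{k-\ell+2}{2}$.
Since the first levels of a complete tower form a complete tower, we may also take non-negative combinations of these inequalities for different heights.

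\smallskip
For towers of the maximum height, $k = n-2$, the first evaluation needs no truncation.
If $\varepsilon(Y) \geq 0$ for all $Y$, we thus get $\sum_\ell q^{\ell-1} \delta_\ell \geq 0$ for every $0 < q < 1$, without any certificate.
The purpose of a certificate is to obtain weights that decay slowly and involve only the first $k$ levels.

\subsection{Interpolation Error}
\label{sec:3.2}

As a first example, let $w_t$ be the affine function that agrees with $\|x\|^2$ at the vertices of $t$.
For $p > 0$, the \emph{interpolation error} of $t$ is $\int_t ( w_t(x) - \|x\|^2 )^p \, dx$.

\begin{theorem}[Interpolation Error]
  \label{thm:interpolation}
  Let $\varphi$ be the interpolation error, for any $p > 0$.
  Among all complete towers of height $k$, $\D$ minimizes $\sum_\ell \binom{k-\ell+2}{2} \varphi_\ell$.
\end{theorem}
\begin{proof}
  For every tile $(X,t)$ of $\T$ and every tile $(X',u)$ of $\D$ such that $U = t \cup u$ and $K = X \cup X'$ are disjoint, set
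  \[
    \omega = \int\nolimits_{\conv t \, \cap \, \conv u} \left[ ( w_t(x) - \|x\|^2 )^p - ( w_u(x) - \|x\|^2 )^p \right] dx .
  \]
  No vertex of $t$ lies inside the circumcircle of $u$.
  Hence, $w_u \leq w_t$ at these vertices and thus on the entire triangle, so $\omega \geq 0$.
  Overlaying $\T(Y)$ with $\D(Y)$ shows that these triplets form a certificate of size $6$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\section{Optimality of the Roughness}
\label{sec:4}

Let $f \colon A \to \R$ be arbitrary.
Write $f_t$ for the affine function that agrees with $f$ at the vertices of $t$, and $f_Q$ for the piecewise linear interpolant on a triangulation $Q$.
The \emph{roughness} of $t$ is $\rho(t) = \area(t) \cdot \| \nabla f_t \|^2$.
If we assign to each vertex $[I]$ of $P_\ell$ the average of $f$ over $I$, then the Dirichlet energy of the resulting interpolant is $(\rho_\ell + \rho_{\ell-1}) / \ell^2$, with $\rho_0 = 0$.

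\subsection{Rippa's Theorem Without Flips}
\label{sec:4.1}

We begin with an exact formula for the order-$1$ deficit.
It can be viewed as an instance of the symmetry of mixed volumes, but we give a direct proof.
For an interior edge $e$ of a Delaunay triangulation, let $\lambda_e$ be the length of the dual Voronoi edge.
For any segment $e$, let $\partial_e$ be the derivative along $e$.

\begin{lemma}[Roughness Identity]
  \label{lem:identity}
  Let $Q$ be a complete triangulation of $B \subseteq A$, and $D = \Del(B)$.
  Then
  \[
    \rho(Q) - \rho(D) = \sum\nolimits_e \lambda_e \int_e ( \partial_e f_Q - \partial_e f_D )^2 ,
  \]
  in which the sum is over the interior edges of $D$.
\end{lemma}
\begin{proof}
  On each triangle of $D$, with circumcenter $z$ and circumradius $R$, set $g(x) = \frac12 ( \|x-z\|^2 - R^2 )$.
  This defines a continuous function on $\conv B$ that vanishes on $B$, and $\nabla g(x) = x - z$.
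  Suppose two triangles with circumcenters $z$ and $z'$ share the edge $e$, and $\nu$ is the unit normal of $e$ that points from the first triangle to the second.
  Then $z' - z = \lambda_e \nu$, because $D$ is Delaunay.

  Fix $t \in Q$, and let $v$ be $\nabla f_t$ rotated by a right angle.
  For a segment with unit normal $\nu$, $\langle v, \nu \rangle^2$ is the squared derivative of $f_t$ along the segment.
  Inside each triangle of $D$, the vector field $\langle \nabla g, v \rangle \, v$ has divergence $\|v\|^2$.
  Apply the divergence theorem to each of the polygons into which $D$ cuts $t$, and add the results.
  The integrals of the divergence add up to $\rho(t)$.
  An edge $e$ of $D$ that passes through the interior of $t$ contributes the flux
  \[
    \langle (x-z) - (x-z'), v \rangle \, \langle v, \nu \rangle = \lambda_e \langle v, \nu \rangle^2
  \]
  per unit length.
  On a side $h$ of $t$, with outer normal $\nu$ and unit tangent $\tau$, the flux per unit length is
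  $\langle v, \nu \rangle^2 \, \partial_\nu g + \langle v, \nu \rangle \langle v, \tau \rangle \, \partial_\tau g$.
  The second term integrates to zero, because $g$ vanishes at both endpoints of $h$.
  Hence,
  \begin{equation}
    \rho(t) = \sum\nolimits_e \lambda_e \int_{e \, \cap \, \operatorname{int} t} (\partial_e f_t)^2
      \; + \; \sum\nolimits_h (\partial_h f_t)^2 \int_h \partial_\nu g ,
    \label{eqn:triangle}
  \end{equation}
  in which $\partial_\nu g$ is taken from the inside of $t$.

  Add \eqref{eqn:triangle} over all $t \in Q$, noting that $(\partial_h f_t)^2$ depends only on $h$.
  If $h$ is an interior edge of $Q$ but not an edge of $D$, then its two contributions cancel.
  If it is an interior edge of both, then they add up to $\lambda_h \int_h (\partial_h f_Q)^2$.
  The edges of $\conv B$ contribute an amount, $C$, that does not depend on $Q$.
  Therefore,
  \[
    \rho(Q) = C + \sum\nolimits_e \lambda_e \int_e (\partial_e f_Q)^2 .
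  \]
  Subtract the same equation for $Q = D$.
  On each $e$, the derivative $\partial_e f_D$ is constant, and it is the mean of $\partial_e f_Q$ because $f_Q$ and $f_D$ agree at the endpoints.
  So the difference of the two integrals is $\int_e ( \partial_e f_Q - \partial_e f_D )^2$, as claimed.
\end{proof}

\subsection{Global Optimality}
\label{sec:4.2}

Each term in Lemma~\ref{lem:identity} splits into pieces defined by one Delaunay edge and one triangle of $Q$.
This leads to the first main result, whose case $k=1$ is Rippa's theorem.

\begin{theorem}[Roughness Optimality]
  \label{thm:roughness}
  Let $A \subseteq \R^2$ be finite and generic, $f \colon A \to \R$ arbitrary, and $\T$ a complete tower of height $k$.
  Then
  \[
    \sum\nolimits_{\ell=1}^k (k-\ell+1) \, \rho_\ell(\D) \; \leq \; \sum\nolimits_{\ell=1}^k (k-\ell+1) \, \rho_\ell(\T) .
  \]
  If no four of the points $(a, f(a))$ are coplanar, then equality holds only for $\T = \D$.
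\end{theorem}
\begin{proof}
  For $a \neq b$ in $A$ and $Z \subseteq A \setminus \{a,b\}$, consider the circles that pass through $a, b$ and enclose exactly the points of $Z$.
  Let $\lambda(ab, Z)$ be the total length of the set of their centers, which lies on the bisector of $a$ and $b$.
  If $a, b \notin Y$, then $\sum_{Z \subseteq Y} \lambda(ab,Z)$ is the length of the edge between $a$ and $b$ in the Voronoi tessellation of $A \setminus Y$.
  It is $0$ if $ab$ is not a Delaunay edge of this set.

  For every tile $(X,t)$ of $\T$, every segment $ab$ that meets the interior of $t$, and every $Z$ such that $U = t \cup \{a,b\}$ and $K = X \cup Z$ are disjoint, set
  \[
    \omega = \lambda(ab, Z) \cdot \operatorname{length}(ab \cap \conv t) \cdot
      \left( \partial_{ab} f_t - \frac{f(b) - f(a)}{\|b-a\|} \right)^2 .
  \]
  This is finite, since $t$ has a vertex on each side of the line $ab$ and neither belongs to $Z$.

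  Let $\# Y < k$.
  By Lemma~\ref{lem:deletion}, we can apply Lemma~\ref{lem:identity} to $Q = \T(Y)$.
  Edges common to $Q$ and $\D(Y)$ contribute zero, and we split the integral along every other edge of $\D(Y)$ among the triangles of $Q$ it passes through.
  The resulting terms are exactly the $\omega$ with $K \subseteq Y \subseteq A \setminus U$.
  We thus have a certificate of size $5$, and Lemma~\ref{lem:transfer} implies the inequality.

  \smallskip
  Suppose now that $\T \neq \D$, and let $(Y,u)$ be a tile of minimum level that belongs to only one of the two towers.
  Then $u$ belongs to only one of $\T(Y)$ and $\D(Y)$.
  Indeed, it could enter the other only through a tile of lower level, which would be common to both towers and contradict the uniqueness in Lemma~\ref{lem:deletion}.
  Hence, some edge $ab$ of $\D(Y)$ is not an edge of $\T(Y)$.
  Let $t \in \T(Y)$ be the triangle through which $ab$ leaves $a$, and choose $Z \subseteq Y$ with $\lambda(ab,Z) > 0$.
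  The corresponding triplet has $\# U = 4$ and $\# K < k$, and $\omega > 0$ unless $f_t(b) = f(b)$.
  The latter is excluded by the assumption on $f$, so the inequality is strict.
\end{proof}

\subsection{Corollaries for Spectrum and Radii}
\label{sec:4.3}

The weighted roughness in Theorem~\ref{thm:roughness} is a quadratic form in $f$.
We call its symmetric $n \times n$ matrix the \emph{Laplacian} of the tower; it is a weighted sum of the cotangent matrices of the tiles.
The \emph{harmonic index} of a triangle is the sum of its squared edge lengths divided by its area.
For $k=1$, the following statements are due to Chen, Xu, Gotsman, and Liu \cite{CXGL10} and to Musin \cite{Mus97}.

\begin{corollary}[Spectrum, Harmonic Index, and Radii]
  \label{cor:spectrum}
  Among all complete towers of height $k$, $\D$ minimizes
  \begin{enumerate}
    \item[{\rm (1)}] the $i$-th smallest eigenvalue of the Laplacian, for every $i$;
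    \item[{\rm (2)}] $\sum_\ell (k-\ell+1) \varphi_\ell$, in which $\varphi$ is the harmonic index;
    \item[{\rm (3)}] $\sum_\ell \binom{k-\ell+2}{2} \varphi_\ell$, in which $\varphi$ is the area times the squared circumradius.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The min-max principle for eigenvalues implies (1).
  We get (2) by taking the trace, because the cotangent matrix of a triangle has trace equal to one quarter of its harmonic index.

  For (3), note that the squared circumradius of $t$ is $w_t(x) - \langle x, \nabla w_t \rangle + \frac14 \| \nabla w_t \|^2$, for every $x$.
  Integrate over a triangulation and apply the divergence theorem to the middle term.
  Up to a term that depends only on the convex hull, the result is three times the interpolation error for $p=1$ plus one quarter of the roughness of $f(x) = \|x\|^2$.
  Both have certificates of size at most $6$, so Lemma~\ref{lem:transfer} applies.
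\end{proof}

\section{Optimality of the Voronoi Functional}
\label{sec:5}

In this section, we find certificates of size $4$, which yield equal weights.
For an open disk $\Omega$ with center $y$ and squared radius $r$, let $\pi(x) = r - \|x-y\|^2$, which is positive iff $x \in \Omega$.
Suppose the segments $ac$ and $bd$ cross, and write the crossing as a convex combination in two ways, $\alpha_a a + \alpha_c c = \alpha_b b + \alpha_d d$.
Then
\begin{equation}
  \alpha_a \pi(a) + \alpha_c \pi(c) - \alpha_b \pi(b) - \alpha_d \pi(d)
  \label{eqn:constant}
\end{equation}
does not depend on $\Omega$.
If some disk contains $a, c$ but not $b, d$, then this constant is positive.
In that case, every circle through $b, d$ encloses $a$ or $c$, so $bd$ is not a Delaunay edge.

\subsection{Counting Triangles in a Disk}
\label{sec:5.1}

Fix $\Omega$, and set $N^\Omega(t) = 1$ if at least two vertices of $t$ lie in $\Omega$, and $N^\Omega(t) = 0$ otherwise.
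Let $o \in \Omega$.
We say a triangle $acc'$ is \emph{cut off from $o$} if $a \in \Omega$, $c, c' \notin \Omega$, and the segment $ao$ crosses the edge $cc'$.

\begin{lemma}[Disk Identity]
  \label{lem:disk}
  Let $Q$ be a complete triangulation of $B \subseteq A$, and $D = \Del(B)$.
  For every $o \in B \cap \Omega$, the difference $N^\Omega(D) - N^\Omega(Q)$ is twice the number of triangles in $Q$ that are cut off from $o$.
\end{lemma}
\begin{proof}
  Let $S = B \cap \Omega$, and let $Q[S]$ be the subcomplex of $Q$ induced by $S$.
  Write $m_i$ for the number of triangles with exactly $i$ vertices in $S$, and $h$ for the number of edges of $\conv B$ with both endpoints in $S$.
  Then $Q[S]$ has $\frac12 (m_2 + 3 m_3 + h)$ edges and $m_3$ triangles, so its Euler characteristic satisfies
  \begin{equation}
    2 \chi(Q[S]) = 2 \# S - h - N^\Omega(Q) .
    \label{eqn:euler}
  \end{equation}
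  By convexity of $\Omega$, every triangle enclosed by a cycle of $Q[S]$ belongs to $Q[S]$.
  Hence, $\chi(Q[S])$ is the number of connected components.

  Call an edge of $Q$ a \emph{chord} if it meets $\Omega$ but has no endpoint in $\Omega$.
  The chords cut $\Omega$ into convex regions.
  Points of $S$ in different regions lie in different components, because edges of $Q[S]$ do not cross chords.
  Conversely, consider the segment between two points of $S$ in the same region.
  Every edge it crosses has an endpoint in $S$, and consecutive such edges share a triangle, so the two points are connected in $Q[S]$.
  The components thus correspond to the regions that meet $S$.

  Let $W$ be such a region, with $o \notin W$.
  Exactly one of its bounding chords, $cc'$, separates it from $o$.
  Since $W$ contains a point of $B$, there is a triangle $acc' \in Q$ on the same side of $cc'$ as $W$.
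  If $a \notin \Omega$, then $W$ meets none of the edges of this triangle and thus lies in its interior, which contradicts the completeness of $Q$.
  So $a \in \Omega$, and $acc'$ is cut off from $o$.
  Conversely, if $acc'$ is cut off from $o$, then $cc'$ bounds the region of $a$ and separates it from $o$.
  It follows that $\chi(Q[S]) - 1$ is the number of triangles cut off from $o$.

  By the remark after \eqref{eqn:constant}, no triangle of $D$ is cut off from $o$.
  The claim follows by subtracting \eqref{eqn:euler} for $D$ from \eqref{eqn:euler} for $Q$.
\end{proof}

\begin{theorem}[Disk Optimality]
  \label{thm:disk}
  For every open disk $\Omega$, and among all complete towers of height $k$, $\D$ has the maximum number of tiles whose triangle has at least two vertices in $\Omega$.
\end{theorem}
\begin{proof}
  Order the points of $A$ arbitrarily.
  For every $o \in A \cap \Omega$ and every tile $(X,t)$ of $\T$ whose triangle is cut off from $o$, set
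  \[
    U = t \cup \{o\}, \qquad K = X \cup \{ x \in A \cap \Omega \mid x \text{ precedes } o \}, \qquad \omega = 2 ,
  \]
  and discard the triplet if $U$ and $K$ intersect.
  The condition $K \subseteq Y \subseteq A \setminus U$ says that the tile contributes $t$ to $\T(Y)$, and that $o$ is the first point of $A \setminus Y$ in $\Omega$.
  If there is no such point, then $\varepsilon(Y) = 0$.
  By Lemma~\ref{lem:disk}, we thus have a certificate of size $4$ for $-N^\Omega$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

\subsection{Integrating over All Disks}
\label{sec:5.2}

Let $t = abc$ be a counterclockwise triangle with circumcenter $z$.
Its \emph{kite} at $a$ is the closed polygon $a, \frac{a+b}{2}, z, \frac{a+c}{2}$, and similarly at $b$ and $c$.
The winding numbers of the three kites add up to the indicator function of $t$.
The \emph{Voronoi functional}, $\Vf(t)$, is the sum over the three vertices, $v$, of the integral of $\|y-v\|^2$ against the winding number of the kite at $v$.
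Edelsbrunner, Glazyrin, Musin, and Nikitenko \cite{EGMN17} proved that the Delaunay triangulation maximizes $\Vf$ among the complete triangulations of a planar set.

\begin{theorem}[Voronoi Functional Optimality]
  \label{thm:voronoi}
  Let $A \subseteq \R^2$ be finite and generic, and $\T$ a complete tower of height $k$.
  Then $\sum_{\ell=1}^k \Vf_\ell(\T) \leq \sum_{\ell=1}^k \Vf_\ell(\D)$.
\end{theorem}
\begin{proof}
  We claim that any two complete triangulations, $Q$ and $Q'$, of the same $B \subseteq A$ satisfy
  \begin{equation}
    \Vf(Q') - \Vf(Q) = \frac12 \int_{\R^2} \int_0^\infty \left[ N^\Omega(Q') - N^\Omega(Q) \right] dr \, dy .
    \label{eqn:crofton}
  \end{equation}
  Since $Q$ and $Q'$ are connected by edge-flips \cite{Law77}, it suffices to consider one flip.
  Let it replace the diagonal $bd$ of a convex quadrangle $abcd$ by the Delaunay diagonal, $ac$, so that the constant in \eqref{eqn:constant} is positive.

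  The integrand is $2$ on the set, $\Delta$, of disks that contain $a, c$ but not $b, d$, and it vanishes elsewhere.
  The right-hand side is therefore the volume of $\Delta$.
  In the coordinates $(y, r - \|y\|^2)$, which preserve volume, the four functions $\pi(v)$ are affine.
  By \eqref{eqn:constant}, $\Delta$ is a tetrahedron, and its vertices are the four circumcircles.
  The facet $\pi(v) = 0$ projects to the triangle, $\tau_v \subseteq \R^2$, spanned by the circumcenters of the three triangles that contain $v$.
  The facets of $b, d$ bound $\Delta$ from above, and those of $a, c$ from below.
  Writing $J_v = \int_{\tau_v} \|y-v\|^2 \, dy$, the volume is thus $J_b + J_d - J_a - J_c$.

  On the left-hand side, the kites at $a$ add up to the polygon $a, \frac{a+b}{2}, z_{abd}, \frac{a+d}{2}$ before the flip, and to $a, \frac{a+b}{2}, z_{abc}, z_{acd}, \frac{a+d}{2}$ after the flip.
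  The difference is the triangle $\tau_a$ with some orientation, and similarly at $b, c, d$.
  So the left-hand side is $\sum_v \pm J_v$.
  The winding numbers of the four oriented triangles add up to zero, since the kites add up to the quadrangle before and after the flip.
  Each of $\tau_a, \tau_c$ overlaps each of $\tau_b, \tau_d$, which forces $\sum_v \pm J_v = \pm (J_b + J_d - J_a - J_c)$.
  By \cite{EGMN17}, applied to the four points, the sign is positive.
  This proves \eqref{eqn:crofton}.

  Now integrate the certificates in the proof of Theorem~\ref{thm:disk} over all disks, and collect the triplets with equal $U$ and $K$.
  Each $U$ occurs only for the disks in a tetrahedron, so the integrals are finite.
  By \eqref{eqn:crofton}, we get a certificate of size $4$ for $-\Vf$, and Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\section{Arbitrary Functionals at Order 2}
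\label{sec:6}

We call $\varphi$ a \emph{Delaunay functional} if $\Del(B)$ minimizes it among the complete triangulations of $B$, for every $B \subseteq A$.
Instead of deleting random sets of points, we now delete the classes of a coloring.

\begin{lemma}[Sheets]
  \label{lem:sheets}
  Let $\T = (P_1, P_2)$ be a complete tower.
  Let $Y_1, \ldots, Y_m$ be the classes of a proper coloring of the graph formed by the edges of $P_1$ and $\Del(A)$.
  Then each $\T(Y_i)$ is a complete triangulation of $A \setminus Y_i$, and $\D(Y_i) = \Del(A \setminus Y_i)$, with both empty if fewer than three points remain.
  In either tower, every tile at level $1$ contributes to $m-3$ of these triangulations, and every tile at level $2$ to exactly one.
\end{lemma}
\begin{proof}
  The vertices of a tile $(\{x\}, t)$ are neighbors of $x$ in $P_1$, so every vertex label of $P_2$ is an edge of $P_1$.
  No class contains such a label, and Lemma~\ref{lem:deletion} applies.
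  A tile $(\emptyset, t)$ contributes to $\T(Y_i)$ iff $i$ is none of the three colors of $t$.
  A tile $(\{x\}, t)$ contributes iff $i$ is the color of $x$, because no vertex of $t$ has this color.
  The same argument applies to $\D$.
\end{proof}

It follows that $(m-3) \delta_1 + \delta_2 \geq 0$ for every Delaunay functional.
A union of two planar graphs can be colored with $12$ colors, so $9 \delta_1 + \delta_2 \geq 0$ always holds.
In convex position, four colors suffice.
The construction that shows this is familiar from reformulations of the Four Color Theorem in terms of pairs of triangulated polygons; see \cite{Kau90}.

\begin{theorem}[Universal Optimality in Convex Position]
  \label{thm:convex}
  Let $A \subseteq \R^2$ be finite, generic, and in convex position, and let $P_2$ be a level-$2$ hypertriangulation of $A$.
  After rescaling, the multiset of triangles in $P_2$ can be turned into that of the order-$2$ Delaunay triangulation by a sequence of Lawson's edge-flips.
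  Furthermore, the order-$2$ Delaunay triangulation minimizes $\varphi_1 + \varphi_2$ for every Delaunay functional.
\end{theorem}
\begin{proof}
  Let $P_1$ be the triangulation that ages to $P_2$.
  The tower $(P_1, P_2)$ is complete, since no triangle has a point of $A$ in its interior.
  Draw the diagonals of $P_1$ inside the polygon $\conv A$ and those of $\Del(A)$ outside.
  This shows that their union is planar, so it has a proper coloring with four colors \cite{RSST97}.
  By Lemma~\ref{lem:sheets}, the triangles of $P_2$ split into four triangulations, $\T(Y_i)$, and those of the order-$2$ Delaunay triangulation split into the Delaunay triangulations of the same four sets.
  Run Lawson's algorithm in each sheet for the first claim, and add the four order-$1$ inequalities for the second.
\end{proof}

For points in convex position, we thus get equal weights for roughness, the sum of the circumradii, and all other Delaunay functionals.
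Every flip lexicographically increases the sorted angle vector, so we also get a proof by flips of the angle vector optimality in \cite{EGS25}.
The intermediate multisets are in general not hypertriangulations, which is why the local optima found in \cite{EGS25} do not stop the process.

\section{Concluding Remarks}
\label{sec:7}

We close with comments on the weights and with the questions they raise.

\medskip \noindent \textbf{Weights cannot increase.}
Start with a set in which exactly one quadruple is cocircular, with $\ell-1$ points inside its circle, and perturb it in the two possible ways.
All triangles are non-degenerate, so for a small enough perturbation, the Delaunay tower of one set is also a complete tower of the other.
The two towers differ only by exchanging two pairs of triangles between levels $\ell$ and $\ell+1$.
For any functional that strictly prefers the Delaunay pair, we get $\delta_\ell = -\delta_{\ell+1} > 0$, and all other deficits vanish.
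So $\sum_\ell c_\ell \delta_\ell \geq 0$ can hold in general only if $c_1 \geq c_2 \geq \ldots$.
Applied to all heights, Theorem~\ref{thm:voronoi} shows that every non-increasing sequence of non-negative weights works for the Voronoi functional.
For roughness, Theorem~\ref{thm:roughness} gives the sequences that are in addition convex when padded with zeros.

\begin{question}
  Does $\D$ minimize $\varphi_1 + \varphi_2 + \ldots + \varphi_k$ among all complete towers, for every Delaunay functional?
  Is this at least true for roughness?
\end{question}

Outside convex position, we do not know the answer even for $k=2$.
The graph in Lemma~\ref{lem:sheets} may then need more than four colors, but one could allow the four sheets to branch at the interior points.

\medskip \noindent \textbf{Certificates for other functionals.}
Apart from part (3) of Corollary~\ref{cor:spectrum}, our results on circumradii in general position concern the largest one, or use rapidly decaying weights.
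A certificate of bounded size would extend the sum of the circumradii to all orders with polynomial weights, and it would be a new proof already at order $1$.

\begin{question}
  Is there a constant $s$ such that every Delaunay functional has a certificate of size $s$, for every complete tower?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aur90}
F.~Aurenhammer. A new duality result concerning Voronoi diagrams. \emph{Discrete Comput.\ Geom.} \textbf{5} (1990), 243--254.

\bibitem{CXGL10}
R.~Chen, Y.~Xu, C.~Gotsman, and L.~Liu. A spectral characterization of the Delaunay triangulation. \emph{Comput.\ Aided Geom.\ Design} \textbf{27} (2010), 295--300.

\bibitem{ClSh89}
K.L.~Clarkson and P.W.~Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput.\ Geom.} \textbf{4} (1989), 387--421.

\bibitem{DASi89}
E.F.~D'Azevedo and R.B.~Simpson. On optimal interpolation triangle incidences. \emph{SIAM J.\ Sci.\ Statist.\ Comput.} \textbf{10} (1989), 1063--1075.

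\bibitem{EGGHS23}
H.~Edelsbrunner, A.~Garber, M.~Ghafari, T.~Heiss, and M.~Saghafian. Flips in two-dimensional hypertriangulations. arXiv:2212.11380.

\bibitem{EGS25}
H.~Edelsbrunner, A.~Garber, and M.~Saghafian. Order-2 Delaunay triangulations optimize angles. \emph{Adv.\ Math.} \textbf{461} (2025), 110055.

\bibitem{EGMN17}
H.~Edelsbrunner, A.~Glazyrin, O.R.~Musin, and A.~Nikitenko. The Voronoi functional is maximized by the Delaunay triangulation in the plane. \emph{Combinatorica} \textbf{37} (2017), 887--910.

\bibitem{Kau90}
L.H.~Kauffman. Map coloring and the vector cross product. \emph{J.\ Combin.\ Theory Ser.~B} \textbf{48} (1990), 145--154.

\bibitem{Law77}
C.L.~Lawson. Software for $C^1$ surface interpolation. In \emph{Mathematical Software III}, Academic Press, 1977, 161--194.

\bibitem{LiSn07}
Y.~Liu and J.~Snoeyink. Quadratic and cubic B-splines by generalizing higher-order Voronoi diagrams. In \emph{Proc.\ 23rd Ann.\ Sympos.\ Comput.\ Geom.}, 2007, 150--157.

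\bibitem{Mus97}
O.R.~Musin. Properties of the Delaunay triangulation. In \emph{Proc.\ 13th Ann.\ Sympos.\ Comput.\ Geom.}, 1997, 424--426; see also arXiv:math/0312050.

\bibitem{OlSa21}
J.A.~Olarte and F.~Santos. Hypersimplicial subdivisions. arXiv:1906.05764.

\bibitem{Raj94}
V.T.~Rajan. Optimality of the Delaunay triangulation in $\R^d$. \emph{Discrete Comput.\ Geom.} \textbf{12} (1994), 189--202.

\bibitem{Rip90}
S.~Rippa. Minimal roughness property of the Delaunay triangulation. \emph{Comput.\ Aided Geom.\ Design} \textbf{7} (1990), 489--497.

\bibitem{RSST97}
N.~Robertson, D.~Sanders, P.~Seymour, and R.~Thomas. The four-colour theorem. \emph{J.\ Combin.\ Theory Ser.~B} \textbf{70} (1997), 2--44.

\bibitem{Sch21}
D.~Schmitt. Bivariate B-splines from convex configurations. \emph{J.\ Comput.\ System Sci.} \textbf{120} (2021), 42--61.

\bibitem{Sib78}
R.~Sibson. Locally equiangular triangulations. \emph{Comput.\ J.} \textbf{21} (1978), 243--245.

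\end{thebibliography}

\end{document}
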